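\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\G}{\Gamma}
\newcommand{\Om}{\Omega}
\newcommand{\pa}{\partial}
\newcommand{\ov}{\overline}
\newcommand{\eps}{\varepsilon}
\newcommand{\cL}{\mathcal L}

\title{A short proof of uniqueness for inverse diffraction gratings with infinitely many incident directions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Xu, Hu, Zhang and Zhang showed that a smooth Dirichlet grating in the plane, of unknown period, is determined by phased or phaseless near-field data for infinitely many incident plane waves of one frequency. We give a short, self-contained proof of their theorem. The diffraction problem is continued to complex phase shifts $\alpha$. The solutions belonging to $\alpha+M$, $M\in\Z$, share one quasi-periodicity condition and are linearly independent, so Schiffer's argument applies to them directly. The absence of flat dispersion curves in closed waveguides, the recovery of a common period and the retrieval of the phase are no longer needed. Neither is any smoothness of the grating.
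\end{abstract}

\noindent\textbf{Key words.} uniqueness, diffraction grating, Dirichlet boundary condition, phaseless data, analytic continuation

\smallskip
\noindent\textbf{AMS subject classifications.} 35R30, 78A46, 35J05

\section{Introduction}\label{sec1}

The diffraction of a TE-polarized plane wave by a perfectly conducting grating is described by a Dirichlet problem for the Helmholtz equation above the profile of the grating. We study whether this profile is determined by the wave field, or by its modulus, when the frequency is fixed and the incident direction varies.

By a \emph{periodic curve} with period $L>0$ we mean the image $\G$ of an injective continuous map $p:\R\to\R^2$ with $p(s+1)=p(s)+(L,0)$. By the Jordan curve theorem, $\G$ separates the plane into an upper domain $\Om$ and a lower domain, and is the boundary of each. In particular, $\G=\pa\Om=\pa\ov\Om$. We write $U_h:=\{x\in\R^2:x_2>h\}$.

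Fix a wave number $k>0$, and for $\xi\in\R$ put
\[
\beta(\xi):=\sqrt{k^2-\xi^2}\quad\text{if }|\xi|\le k,\qquad
\beta(\xi):=i\sqrt{\xi^2-k^2}\quad\text{if }|\xi|>k.
\]
An incident angle $\theta\in(-\pi/2,\pi/2)$ defines the phase shift $\alpha:=k\sin\theta$ and the numbers $\alpha_n:=\alpha+2\pi n/L$ and $\beta_n:=\beta(\alpha_n)$, $n\in\Z$. Note that $\beta_0=k\cos\theta>0$. A \emph{total field} for the angle $\theta$ is a function $u=u(\cdot;\theta)\in C^2(\Om)\cap C(\ov\Om)$ such that
\begin{equation}\label{bvp}
\Delta u+k^2u=0\ \text{ in }\Om,\qquad u=0\ \text{ on }\G,\qquad
e^{-i\alpha x_1}u\ \text{ is $L$-periodic in }x_1,
\end{equation}
and such that the Rayleigh expansion
\begin{equation}\label{rayleigh}
u(x)=e^{i\alpha x_1-i\beta_0x_2}+\sum_{n\in\Z}A_ne^{i\alpha_nx_1+i\beta_nx_2},
\qquad x_2>\max_{y\in\G}y_2,
\end{equation}
holds with some $A_n\in\C$. Total fields are real-analytic in $\Om$. They need not be unique, and $u(\cdot;\theta)$ may denote any of them. Our aim is to prove the following result.

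\begin{theorem}\label{main}
Let $\theta_m\in(-\pi/2,\pi/2)$, $m\in\Z_+$, be distinct. A periodic curve $\G$ of unknown period is uniquely determined by each of the following two sets of data:
\begin{enumerate}
\item[(a)] the values $u(x;\theta_m)$ for $m\in\Z_+$ and $x\in\mathcal S$, where $\mathcal S$ is a segment of a line $x_2=h$ with $h>\max_{y\in\G}y_2$;
\item[(b)] the values $|u(x;\theta_m)|$ for $m\in\Z_+$ and $x\in\mathcal D$, where $\mathcal D\subset\Om$ is a nonempty open set.
\end{enumerate}
\end{theorem}

This is the main theorem of Xu, Hu, Zhang and Zhang \cite{XHZZ}, who assume that $\G$ is either the graph of a $C^3$ function or an analytic curve. For such curves total fields exist for every angle (see \cite[Section 1]{XHZZ}). The proof below uses neither assumption, and it needs no result on the solvability of the forward problem.

The classical argument for bounded sound-soft obstacles is due to Schiffer (see \cite[Theorem 5.1]{CK}). If two obstacles give the same data, the total fields are infinitely many independent Dirichlet eigenfunctions of a bounded domain for a single eigenvalue, which is impossible. For gratings, Kirsch \cite{K94} proved uniqueness using all quasi-periodic incident waves with one phase shift. Hettlich and Kirsch \cite{HK} adapted Schiffer's argument to one direction and several frequencies. Hu and Kirsch \cite{HuK} treated the different problem of finding a local defect in a known grating.

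The difficulty in Theorem \ref{main} is that the phase shift changes with the angle. If the two curves enclose a waveguide, the total fields solve different eigenvalue problems in it. In \cite{XHZZ} this case is settled by the theorem of Sobolev and Walthoe \cite{SW}, which excludes flat dispersion curves in sufficiently smooth periodic waveguides. Further arguments in \cite{XHZZ} treat intersecting curves, produce a common period, and recover the phase from the modulus.

We replace all of these by one statement about a single curve, Theorem \ref{key}: only finitely many angles admit a total field that vanishes on the boundary of a given open set of finite height. To prove it, we continue the whole diffraction problem, together with this vanishing condition, to the half-plane $\operatorname{Im}\alpha>0$, where the Rayleigh exponents have no branch points. Take $L=2\pi$. Replacing $\alpha$ by $\alpha+M$, $M\in\Z$, does not change the quasi-periodicity condition, but it moves the incident wave to the $M$th Fourier mode. This produces infinitely many independent eigenfunctions for \emph{one} phase shift, which is what Schiffer's argument requires.

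Several ingredients are borrowed. Schiffer's argument in a periodic cell comes from \cite{HK}. Analytic Fredholm theory in the variable $\sin\theta$ is applied to the closed waveguide in \cite{XHZZ}. The last remark of \cite[Section 5]{XHZZ} observes, for known and equal periods, that phaseless data already force the fields to vanish on the relevant boundary. Complex phase shifts go back to Thomas \cite{T}, and have been used for open structures in, e.g., \cite{FK,HR}; here no estimate as $\operatorname{Im}\alpha\to\infty$ is needed. The variational formulation and the square-root behaviour at Rayleigh anomalies are standard (see, e.g., \cite{K93}). To our knowledge, the use of the integer translates of a complex phase shift to carry out Schiffer's argument is new.

Section \ref{sec2} contains four elementary lemmata, and Section \ref{sec3} the proof of Theorem \ref{key}. Part (b) of Theorem \ref{main} is deduced in Section \ref{sec4}, and part (a) is reduced to part (b) in Section \ref{sec5}. Section \ref{sec6} concludes the paper.

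\section{Preliminary lemmata}\label{sec2}

The first lemma is a variant of the analytic Fredholm theorem and has the same classical proof (compare \cite[Theorem 8.26]{CK}).

\begin{lemma}\label{fred}
Let $X$ be a closed subspace of a Hilbert space $Y$, and let $f\in Y$. Let $K(t)$ be compact operators on $Y$ that depend analytically on $t$ in a connected open set $U\subset\C$. Put
\[
\Sigma:=\{t\in U:\ w+K(t)w=f\text{ has a solution }w\in X\}.
\]
If $\Sigma$ has an accumulation point in $U$, then $U\setminus\Sigma$ is at most countable.
\end{lemma}

\begin{proof}
Fix $t_0\in U$ and an operator $F$ of finite rank with $\|K(t_0)-F\|<1$. On a disc around $t_0$ the operator $R(t):=(I+K(t)-F)^{-1}$ is analytic, and the equation reads $w=R(t)(f-Fw)$. Let $P$ be the orthogonal projection onto $X^\perp$. Taking $y=Fw$ as the unknown, we see that $t\in\Sigma$ if and only if some $y\in F(Y)$ satisfies
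\[
y+FR(t)y=FR(t)f,\qquad PR(t)y=PR(t)f.
\]
In terms of a basis of $F(Y)$, this says that $g_0(t)\in\operatorname{span}\{g_1(t),\dots,g_r(t)\}$ for certain analytic functions $g_0,\dots,g_r$ with values in $Y\times Y$.

The rank of finitely many analytic vectors is constant in a punctured neighbourhood of $t_0$. Indeed, write them in an orthonormal basis and take a minor of the largest order that does not vanish identically; its zeros are isolated. Comparing the ranks of $(g_1,\dots,g_r)$ and $(g_0,\dots,g_r)$, we find that $\Sigma$ either contains or misses a punctured neighbourhood of $t_0$.

Hence the set of accumulation points of $\Sigma$ in $U$ is open as well as closed, so it equals $U$. Every point of $U$ then has a punctured neighbourhood in $\Sigma$, and $U\setminus\Sigma$ is discrete.
\end{proof}

For $\operatorname{Im}\xi\ge0$ define $\gamma(\xi):=\sqrt{\xi-k}\,\sqrt{\xi+k}$, where the roots have arguments in $[0,\pi/2]$. This function is continuous, it is analytic for $\operatorname{Im}\xi>0$, and on the real axis
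\begin{equation}\label{gamma}
i\beta(\xi)=\gamma(\xi)\quad\text{for }\xi\le k,\qquad
i\beta(\xi)=-\gamma(\xi)\quad\text{for }\xi>k.
\end{equation}
Let $Q:=\{t\in\C:\operatorname{Re}t>0,\ \operatorname{Im}t>0\}$. The next lemma allows the phase shifts to accumulate at a branch point.

\begin{lemma}\label{root}
For every $\alpha_*\in\R$ there are $\delta>0$ and analytic functions $\gamma_n$, $n\in\Z$, on $U:=Q\cup\{|t|<\delta\}$ such that $\gamma_n(t)=\gamma(\alpha_*+t^2+n)$ for $t\in\ov Q\cap U$. Moreover, $\gamma_n(t)=n+O(1)$ as $|n|\to\infty$, locally uniformly in $t\in U$.
\end{lemma}

\begin{proof}
We have $\gamma(\alpha_*+t^2+n)=\sqrt{c_n^-+t^2}\,\sqrt{c_n^++t^2}$ with $c_n^\pm:=\alpha_*+n\pm k\in\R$. Each factor is analytic in $Q$. For $t\in\ov Q$, the root $\sqrt{c+t^2}$ equals $t$ if $c=0$, and it equals $\sqrt c\,(1+t^2/c)^{1/2}$ if $|t|^2<|c|$. So we may take for $\delta^2$ the least nonzero value of $|c_n^\pm|$. For large $|n|$ the second formula gives $\gamma_n(t)=(n+O(1))(1+O(1/|n|))$.
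\end{proof}

In the rest of this section, $\G$ has period $2\pi$, and $D\subset\Om$ is a nonempty open set that is $2\pi$-periodic in $x_1$ and bounded in $x_2$. Choose $h$ with $\G\cup D\subset\{|x_2|<h-1\}$, and put $G:=\{x\in\Om:x_2<h\}$. This set is connected, because a path in $\Om$ from a point of $G$ to $U_h$ meets the strip $h-1<x_2<h$ before it leaves $G$.

We regard periodic sets and functions as lying on the cylinder $(\R/2\pi\Z)\times\R$, so all integrals and Sobolev norms are taken over one period. Define
\begin{align*}
Y&:=\text{the closure in $H^1(G)$ of }\{w\in H^1(G):w=0\text{ near }\G\},\\
X&:=\{w\in Y:\ w|_D\in H^1_0(D)\}.
\end{align*}
Then $X$ is closed in $Y$ and invariant under multiplication by $e^{iMx_1}$, $M\in\Z$. Extension by zero embeds $Y$ and $H_0^1(D)$ in $H^1$ of the finite cylinder $|x_2|<h$. By the theorems of Rellich and on traces, the embeddings $Y\subset L^2(G)$ and $H^1_0(D)\subset L^2(D)$ are therefore compact, and so is the map $Y\ni w\mapsto w(\cdot,h)\in L^2(0,2\pi)$. Moreover,
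\begin{equation}\label{trace}
\sum_{n\in\Z}|n|\,|\hat w_n(h)|^2\le C\|w\|_{H^1(G)}^2,\qquad\text{where }
\hat w_n(x_2):=\frac1{2\pi}\int_0^{2\pi}w(x)e^{-inx_1}\,dx_1.
\end{equation}
For $\alpha\in\C$ we write
\[
\cL_\alpha w:=e^{-i\alpha x_1}(\Delta+k^2)(e^{i\alpha x_1}w)=\Delta w+2i\alpha\,\pa_1w+(k^2-\alpha^2)w.
\]
The remaining two lemmata are the standard ingredients of Schiffer's argument.

\begin{lemma}\label{sob}
If a total field $u$ with phase shift $\alpha$ vanishes on $\pa D$, then $e^{-i\alpha x_1}u\in X$.
\end{lemma}

\begin{proof}
For $\eps>0$ put $u_\eps:=(1-\eps/|u|)u$ where $|u|>\eps$, and $u_\eps:=0$ elsewhere. This function is Lipschitz on $\ov G$ and vanishes near $\G\cup\pa D$, so $e^{-i\alpha x_1}u_\eps\in X$. Where $|u|>\eps$, write locally $u=\rho e^{i\psi}$ with $\rho=|u|$. Then
\[
|\nabla u_\eps|^2=|\nabla\rho|^2+(\rho-\eps)^2|\nabla\psi|^2
\le|\nabla\rho|^2+\rho(\rho-\eps)|\nabla\psi|^2=\operatorname{Re}(\nabla u\cdot\nabla\ov{u_\eps}).
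\]
Green's formula and the bound $|u_\eps|\le|u|$ give
\[
\int_G|\nabla u_\eps|^2\,dx\le k^2\int_G|u|^2\,dx+\int_0^{2\pi}|\pa_2u(x_1,h)|\,|u(x_1,h)|\,dx_1.
\]
Thus the functions $e^{-i\alpha x_1}u_\eps$ are bounded in $X$. As $\eps\to0$ they converge uniformly to $e^{-i\alpha x_1}u$, which lies in $X$ by weak compactness.
\end{proof}

\begin{lemma}\label{finite}
For every $\alpha\in\C$, the space $E_\alpha:=\{v\in X:\cL_\alpha v=0\text{ in }G\}$ is finite-dimensional.
\end{lemma}

\begin{proof}
Elements of $E_\alpha$ are real-analytic in the connected set $G$, so restriction to $D$ is injective on $E_\alpha$. Testing the equation with $v|_D\in H^1_0(D)$ gives, with all norms in $L^2(D)$,
\[
\|\nabla v\|^2\le2|\alpha|\,\|\nabla v\|\,\|v\|+|k^2-\alpha^2|\,\|v\|^2.
\]
Hence $\|\nabla v\|\le C\|v\|$. The unit ball of $E_\alpha|_D$ in $L^2(D)$ is therefore precompact.
\end{proof}

\section{Total fields with a common nodal boundary}\label{sec3}

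This section contains the main step of the proof. Only one curve is involved.

\begin{theorem}\label{key}
Let $\G$ be a periodic curve, and let $D_0\subset\Om$ be a nonempty open set that is bounded in the $x_2$-direction. Then there are only finitely many angles $\theta$ for which some total field $u(\cdot;\theta)$ vanishes on $\pa D_0$.
\end{theorem}

\begin{proof}
After scaling, $L=2\pi$. Suppose that total fields $u(\cdot;\theta_m)$ with distinct angles $\theta_m$, $m\in\Z_+$, vanish on $\pa D_0$. Let $D$ be the union of the translates $D_0+(2\pi n,0)$, $n\in\Z$. By \eqref{bvp}, each field vanishes on the boundary of every translate. A disc on which it has no zero is therefore either contained in $D$ or disjoint from $D$. So each field vanishes on $\pa D$. We use the notation of Section \ref{sec2} for this set $D$, and proceed in three steps.

\medskip
\textbf{Step 1.} \emph{We embed the diffraction problems in an analytic family.}

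Passing to a subsequence, we may assume that $k\sin\theta_m$ converges to some $\alpha_*$, and that the least integer $N$ with $k\sin\theta_m+N>k$ does not depend on $m$. Note that $N\ge1$. Write $k\sin\theta_m=\alpha_*+t_m^2$ with $t_m\in\pa Q$. The $t_m$ are distinct and tend to $0$, so we may assume that they lie in the connected set $U$ of Lemma \ref{root}. For $t\in U$ put
\[
\alpha(t):=\alpha_*+t^2,\qquad
\lambda_n(t):=\begin{cases}\gamma_n(t),&n<N,\\-\gamma_n(t),&n\ge N.\end{cases}
\]
By \eqref{gamma} and Lemma \ref{root},
\begin{equation}\label{lambda}
\lambda_n(t_m)=i\beta(\alpha(t_m)+n),\qquad
\lambda_n(t)=-|n|+O(1)\quad\text{locally uniformly in }t\in U.
\end{equation}
Consider the problem of finding $w\in X$ such that, for all $\varphi\in Y$,
\begin{equation}\label{var}
\int_G\Big(\nabla w\cdot\nabla\ov\varphi-2i\alpha(t)\,\pa_1w\,\ov\varphi+(\alpha(t)^2-k^2)w\ov\varphi\Big)dx
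-2\pi\sum_{n\in\Z}\lambda_n(t)\hat w_n(h)\ov{\hat\varphi_n(h)}
=2\pi\,\ov{\hat\varphi_0(h)}.
\end{equation}
This is the weak form of
\begin{equation}\label{strong}
\cL_{\alpha(t)}w=0\ \text{ in }G,\qquad
\hat w_n'(h)-\lambda_n(t)\hat w_n(h)=\delta_{n0},\quad n\in\Z,
\end{equation}
where $\delta_{n0}$ is the Kronecker symbol. Indeed, let $w$ solve \eqref{var}. Test functions with compact support in $G$ give the differential equation. Hence $\hat w_n''=((\alpha(t)+n)^2-k^2)\hat w_n$ on $(h-1,h)$, and $\hat w_n$ is smooth up to $h$. The test function $\chi(x_2)e^{inx_1}$, where $\chi$ is smooth, $\chi(h)=1$ and $\chi=0$ for $x_2\le h-1/2$, then gives the $n$th boundary condition. Conversely, let $w\in X$ satisfy \eqref{strong} and be smooth across $x_2=h$. Then Green's formula gives \eqref{var} for $\varphi$ vanishing near $\G$, and by density for all $\varphi\in Y$.

For $t=t_m$ the problem has a solution. To see this, let $\alpha=k\sin\theta_m$ and
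\[
w:=\frac{e^{-i\alpha x_1}u(\cdot;\theta_m)}{-2i\beta_0e^{-i\beta_0h}}.
\]
Then $w\in X$ by Lemma \ref{sob}, and $w$ satisfies \eqref{strong} by \eqref{bvp}, \eqref{rayleigh} and \eqref{lambda}.

\medskip
\textbf{Step 2.} \emph{We continue the solutions to the upper half-plane.}

By \eqref{trace}, we may give $Y$ the equivalent inner product
\[
\langle w,\varphi\rangle:=\int_G(\nabla w\cdot\nabla\ov\varphi+w\ov\varphi)\,dx
+2\pi\sum_{n\in\Z}|n|\,\hat w_n(h)\ov{\hat\varphi_n(h)}.
\]
Then \eqref{var} becomes $w+K(t)w=f$, where $f\in Y$ does not depend on $t$ and
\[
\langle K(t)w,\varphi\rangle=\int_G\big(-2i\alpha(t)\,\pa_1w+(\alpha(t)^2-k^2-1)w\big)\ov\varphi\,dx
-2\pi\sum_{n\in\Z}(\lambda_n(t)+|n|)\hat w_n(h)\ov{\hat\varphi_n(h)}.
\]
By \eqref{lambda}, this expression is analytic in $t$. It is also bounded, locally uniformly in $t$, by
\[
C\|w\|_Y\big(\|\varphi\|_{L^2(G)}+\|\varphi(\cdot,h)\|_{L^2(0,2\pi)}\big).
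\]
So $K(t)$ is analytic in $t$, and $K(t)^*$ and $K(t)$ are compact. Since $t_m\to0\in U$, Lemma \ref{fred} shows that \eqref{var} has a solution in $X$ for all but countably many $t\in U$.

The map $t\mapsto\alpha(t)$ takes $Q$ onto the open upper half-plane. For $t\in Q$ and $n\le0$ we have $\lambda_n(t)=\gamma(\alpha(t)+n)$, because $N\ge1$. Thus there is a countable set $\mathcal N\subset\C$ such that, whenever $\operatorname{Im}\alpha>0$ and $\alpha\notin\mathcal N$, some $w\in X$ satisfies
\begin{equation}\label{upper}
\cL_\alpha w=0\ \text{ in }G,\qquad
\hat w_n'(h)-\gamma(\alpha+n)\hat w_n(h)=\delta_{n0}\quad\text{for all }n\le0.
\end{equation}

\medskip
\textbf{Step 3.} \emph{We construct infinitely many independent solutions with one phase shift.}

Fix $\alpha\notin\mathcal N+\Z$ with $\operatorname{Im}\alpha>0$. For $M\in\Z$, let $w^{(M)}\in X$ solve \eqref{upper} with $\alpha+M$ in place of $\alpha$, and put
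\[
v^{(M)}:=e^{iMx_1}w^{(M)}\in X.
\]
Since $\cL_\alpha v^{(M)}=e^{iMx_1}\cL_{\alpha+M}w^{(M)}=0$, all these functions belong to $E_\alpha$. Define linear functionals on $E_\alpha$ by
\[
\ell_n(v):=\hat v_n'(h)-\gamma(\alpha+n)\hat v_n(h),\qquad n\in\Z.
\]
The $n$th Fourier coefficient of $v^{(M)}$ is the $(n-M)$th coefficient of $w^{(M)}$. So \eqref{upper} gives
\[
\ell_n(v^{(M)})=0\quad\text{for }n<M,\qquad \ell_M(v^{(M)})=1.
\]
If a finite sum $\sum_Mc_Mv^{(M)}$ has nonzero coefficients and $n$ is the least index with $c_n\ne0$, then $\ell_n$ takes the value $c_n\neq0$ on it. Hence the $v^{(M)}$ are linearly independent, which contradicts Lemma \ref{finite}.
\end{proof}

\begin{remark}
The functions $w^{(M)}$ need not correspond to physical fields, and \eqref{var} is never required to be uniquely solvable. This is why guided modes, Rayleigh anomalies and accumulation at grazing incidence need no separate treatment.
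\end{remark}

\section{Uniqueness with phaseless data}\label{sec4}

In this section and the next, $\G^{(1)}$ and $\G^{(2)}$ are periodic curves with arbitrary periods $L_1$ and $L_2$. For $j=1,2$, let $\Om_j$ be the domain above $\G^{(j)}$, and let $u_j(\cdot;\theta_m)$ be total fields for $\G^{(j)}$ and the distinct angles $\theta_m$, $m\in\Z_+$. The number $h$ now denotes any height that lies strictly above both curves. Part (b) of Theorem \ref{main} is the following statement.

\begin{theorem}\label{phaseless}
Let $\mathcal D\subset\Om_1\cap\Om_2$ be a nonempty open set. If $|u_1(\cdot;\theta_m)|=|u_2(\cdot;\theta_m)|$ in $\mathcal D$ for all $m\in\Z_+$, then $\G^{(1)}=\G^{(2)}$.
\end{theorem}

\begin{proof}
Let $W$ be a component of $\Om_1\cap\Om_2$ that meets $\mathcal D$. The function $|u_1(\cdot;\theta_m)|^2-|u_2(\cdot;\theta_m)|^2$ is real-analytic in $W$ and continuous on $\ov W$, so it vanishes on $\ov W$. At each point of $\pa W\subset\G^{(1)}\cup\G^{(2)}$ one of the two fields is zero. Hence
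\[
u_1(\cdot;\theta_m)=u_2(\cdot;\theta_m)=0\quad\text{on }\pa W,\qquad m\in\Z_+.
\]
By Theorem \ref{key} with $D_0=W$, the set $W$ cannot be bounded in the $x_2$-direction. It therefore meets $U_h$, and so contains $U_h$.

Suppose that $D_0:=\Om_j\setminus\ov W$ is nonempty for $j=1$ or $j=2$. This open set is bounded in the $x_2$-direction, and every $u_j(\cdot;\theta_m)$ vanishes on $\pa D_0\subset\G^{(j)}\cup\pa W$. This contradicts Theorem \ref{key}. Thus $\ov{\Om_1}=\ov W=\ov{\Om_2}$, and taking boundaries gives $\G^{(1)}=\G^{(2)}$.
\end{proof}

\section{Uniqueness with phased data}\label{sec5}

It remains to prove part (a) of Theorem \ref{main}, which reads as follows.

\begin{theorem}\label{phased}
Let $\mathcal S$ be a segment of the line $x_2=h$. If $u_1(\cdot;\theta_m)=u_2(\cdot;\theta_m)$ on $\mathcal S$ for all $m\in\Z_+$, then $\G^{(1)}=\G^{(2)}$.
\end{theorem}

\begin{proof}
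Fix $m$. By analyticity, the two fields agree on the whole line $x_2=h$. Subtracting their Rayleigh expansions and collecting terms with the same horizontal frequency, we obtain
\[
u_1(x;\theta_m)-u_2(x;\theta_m)=\sum_{\xi\in\Lambda}c_\xi\,e^{i\xi x_1+i\beta(\xi)(x_2-h)},\qquad x_2\ge h,
\]
where $\Lambda\subset\R$ is countable. Here $\sum_\xi|c_\xi|<\infty$, since the Fourier series of a smooth periodic function converges absolutely. We may therefore average term by term, and find
\[
c_\xi=\lim_{T\to\infty}\frac1T\int_0^T(u_1-u_2)(x_1,h;\theta_m)\,e^{-i\xi x_1}\,dx_1=0,\qquad\xi\in\Lambda.
\]
So the fields agree in $U_h$, and Theorem \ref{phaseless} applies with $\mathcal D=U_h$.
\end{proof}

\section{Conclusion}\label{sec6}

Theorem \ref{main} holds for all simple continuous periodic curves, for every wave number, and for any choice of total fields when these are not unique. The proof avoids the theorem of \cite{SW} and does not reprove it. It uses the additional fact that the eigenfunctions in the waveguide extend to solutions of a diffraction problem, whose incident mode distinguishes the translates $\alpha+M$. The auxiliary results of \cite{XHZZ} on the period and the phase for a single incident wave are also bypassed. As in Schiffer's original argument, the Dirichlet condition is essential in Lemma \ref{finite}, and we make no claim for other boundary conditions.

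\end{document}
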